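\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Mc}{\mathcal M}
\newcommand{\weakst}{\stackrel{\ast}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
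\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\title{On the weak completion of the Born-Infeld equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show by convex integration that the weak limits of bounded solutions of the time-dependent Born-Infeld equations are exactly the bounded solutions of Maxwell's equations with $E\cdot B=D\cdot H$. We obtain global weak solutions for all bounded initial data, and non-uniqueness of solutions which conserve energy and momentum locally. Continuous solutions of Brenier's augmented system arise as weak limits of such solutions at high energy density, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R\times\R^3$ be open. We consider bounded fields $V=(D,B,E,H,h,P,\Pi)$ on $\Om$, where $h$ is a scalar, $\Pi$ is a symmetric $3\times3$ matrix and the other components are vectors in $\R^3$. They are subject to the linear equations
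\begin{gather}
\partial_tD-\curl H=0,\qquad \partial_tB+\curl E=0,\qquad \dv D=\dv B=0,\label{maxwell}\\
\partial_th+\dv P=0,\qquad \partial_tP+\Div\Pi=0,\label{cons}
\end{gather}
and to the pointwise relations
\begin{gather}
E=\frac{D+B\times P}{h},\qquad H=\frac{B-D\times P}{h},\qquad
\Pi=\frac{P\otimes P-D\otimes D-B\otimes B-I}{h},\label{flux}\\
P=D\times B,\qquad h=\sqrt{1+|D|^2+|B|^2+|P|^2}.\label{manifold}
\end{gather}
A \emph{weak solution} of the Born-Infeld equations is a field $V\in L^\infty$ which satisfies \eqref{flux}, \eqref{manifold} a.e.\ and \eqref{maxwell} in the sense of distributions. It is determined by $(D,B)$. We call it \emph{conservative} if the conservation laws \eqref{cons} for energy and momentum hold as well; for smooth solutions this is automatic. The problem addressed here is to find the fields which are weak limits of such solutions.

This problem goes back to Brenier \cite{brenier}. He dropped \eqref{manifold} and studied \eqref{maxwell}--\eqref{flux} as a system for the ten unknowns $(D,B,P,h)$. This \emph{augmented system} is symmetric hyperbolic. Brenier observed that the convex hull $\Mc^c$ of the manifold $\Mc\subset\R^{10}$ defined by \eqref{manifold} satisfies
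\begin{equation}\label{hull}
\Mc^c\supset\{h\ge1+|D|+|B|+|P|\},
\end{equation}
and he suggested that states off $\Mc$ are reached from $\Mc$ by weak completion; see also Serre \cite{serre}. M\"uller and Palombaro \cite{MP} proved this for the \emph{initial values}: a piecewise constant field with $\dv D=\dv B=0$ and values in a compact subset of the interior of $\Mc^c$ is a weak* limit of fields with values in $\Mc$ and $\dv D=\dv B=0$.

Their theorem does not involve time. It does not say whether the approximating data generate solutions, nor what the limits of these solutions could be. In three space dimensions global smooth solutions are known for small localized data \cite{chae-huh,speck}, while large plane waves can break down \cite{neves-serre}. We are not aware of a global existence result for weak solutions with general large data, or of an earlier application of convex integration to the evolution problem.

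There is one obstruction which is absent at fixed time. The relations \eqref{flux} imply
\begin{equation}\label{quadric}
E\cdot B=D\cdot H.
\end{equation}
This is the identity which expresses duality invariance \cite{gibbons-rasheed}, and both sides are weakly continuous along solutions of \eqref{maxwell} by compensated compactness \cite{tartar}. Our first result says that nothing else survives of the constitutive law.

\begin{theorem}\label{thm-closure}
A field $(D,B,E,H)\in L^\infty(\Om;\R^{12})$ is the weak* limit of the corresponding components of a bounded sequence of weak solutions of the Born-Infeld equations if and only if it satisfies \eqref{maxwell} and \eqref{quadric}.
\end{theorem}

In fact the approximating solutions can be taken conservative, their boundary values can be prescribed, and so can the limits of $h$, $P$ and $\Pi$, provided there is enough energy.

\begin{theorem}\label{thm-main}
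For every $L>0$ there exists $\lambda(L)$ with the following property. Let $V\in L^\infty(\Om)$ satisfy \eqref{maxwell}, \eqref{cons} and \eqref{quadric}. Suppose that $h$, $P$ and $\Pi$ are continuous, and that
\[
|D|,|B|,|E|,|H|,|P|,|\Pi|\le L,\qquad h\ge\lambda(L).
\]
Then there exist conservative solutions $V_j$ of the Born-Infeld equations in $\Om$ such that
\begin{align*}
&V_j\weakst V\quad\text{in }L^\infty(\Om),\\
&V_j-V,\text{ extended by zero, satisfies \eqref{maxwell} and \eqref{cons} in }\R^4 .
\end{align*}
The $V_j$ are bounded by a constant which depends only on $L$ and $\sup h$.
\end{theorem}

We next state the consequences for the Cauchy problem. By \eqref{maxwell} the pair $(D,B)$ is weak* continuous in $t$, and initial values are understood in this sense. For a conservative solution $(P,h)$ is weak* continuous too. When we speak of a conservative solution \emph{of the Cauchy problem} we require the initial values of $(P,h)$ to be given by \eqref{manifold}.

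\begin{corollary}\label{cor-cauchy}
Let $D_0,B_0\in L^\infty(\R^3;\R^3)$ be divergence free.
\begin{enumerate}
\item[(a)] There are infinitely many weak solutions on $(0,\infty)\times\R^3$ with initial values $(D_0,B_0)$. If the data vanish outside an open set $\Om_0$, the solutions can be chosen with $D=B=0$ outside $\Om_0$ for all times.
\item[(b)] $(D_0,B_0)$ is a weak* limit of bounded data for which the Cauchy problem has infinitely many conservative solutions on $(0,\infty)\times\R^3$.
\item[(c)] Let $V$ be a continuous conservative solution on $(0,t_2)\times\R^3$, let $0<t_1<t_2\le\infty$, and let $\Om_0\subset\R^3$ be a ball. There are infinitely many conservative solutions which agree with each other for $t<t_1$ and with $V$ for $x\notin\Om_0$. They are bounded independently of $\Om_0$.
\end{enumerate}
\end{corollary}

By (c), every bounded classical solution is a strong limit in $L^\infty_tL^p_x$, $p<\infty$, of conservative solutions which branch. If $V$ is the vacuum, (c) gives global conservative solutions of finite positive energy which stay in a fixed ball for all times. On $\Mc$ the convex entropy $(1+|D|^2+|B|^2+|P|^2)/2h$ of the augmented system and its flux reduce to $h/2$ and $P/2$. Hence (b) and (c) are non-uniqueness results for entropy solutions, with equality in the entropy condition. By contrast, in (a) the data are attained only weakly and the energy jumps at $t=0$.

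We use Gromov's convex integration \cite{gromov}, with in-approximations as in \cite{MS-constraints,MS-annals,MP}. De Lellis and Sz\'ekelyhidi \cite{DLS} first applied the method to entropy solutions of hyperbolic systems. For the Chaplygin gas, which is the case $D=B=0$ of the augmented system, non-uniqueness was shown in two dimensions in \cite{BKM}. That case meets $\Mc$ only in the vacuum. The work closest to ours in technique is that of Faraco, Lindberg and Sz\'ekelyhidi \cite{FLS} on ideal magnetohydrodynamics, where the constraint is $E\cdot B=0$. From there we take the idea of writing a two-form as $du_1\wedge du_2$ and perturbing $u$. The idea of restoring a nonlinear constraint by a change of variables, in order to obtain piecewise constant approximations, comes from M\"uller and \v Sver\'ak \cite{MS-constraints}.

Section \ref{sec-ci} contains the general theory. Its main new point is that \emph{every} bounded solution of \eqref{maxwell}, \eqref{quadric} can be made piecewise constant, although \eqref{quadric} defines a singular variety. In Section \ref{sec-BI} we show that the lamination convex hull of the Born-Infeld set is large, and we construct a bounded in-approximation. This is where the particular form of \eqref{flux}, \eqref{manifold} enters.

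Finally we return to the augmented system.

\begin{theorem}\label{thm-ABI}
{\rm (a)} For every $L$ there exists $\lambda'(L)$ such that every bounded continuous solution of the augmented system with $|D|,|B|,|P|\le L$ and $h\ge\lambda'(L)$ is a weak* limit of conservative solutions of the Born-Infeld equations.

{\rm (b)} There is a smooth solution $(D,B,P,h)$ of the augmented system, with values in the interior of $\Mc^c$, which is not such a limit.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm-main}, since for $h\ge1$ the relations \eqref{flux} bound $E,H,\Pi$ in terms of $L$ and imply \eqref{quadric}.

For (b) put $R=\Pi+I$. If \eqref{flux} and \eqref{manifold} hold, then $h\ge1+|P|$ and
\begin{equation}\label{trace}
h-1-\tr R=\frac2h\big((h-1)^2-|P|^2\big)\ge0,\qquad |R|\le C(h-1).
\end{equation}
The two inequalities are convex in $(h,R)$, so they pass to weak* limits.

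Let $B_r\subset\R^3$ be the ball of radius $r$ about the origin. Fix $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le\frac12$ and $\phi\not\equiv0$. Let $0<\e\le\frac12$, and solve the augmented system for a short time with data $D=B=P=0$, $h=1+\e+\phi$. By \eqref{hull} the solution lies in the interior of $\Mc^c$ on $\Om=(0,t_0)\times B_2$ if $t_0$ is small. Suppose that it is a weak* limit of conservative solutions $V_j$. Along a subsequence $\Pi_j+I\weakst\bar R$, and \eqref{cons} gives $\Div(R-\bar R)=0$. Test this with $\chi(x)x$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$, and use \eqref{trace} for $(h,\bar R)$. We get
\[
\int_{B_1}\big(\tr R-(h-1)\big)\,dx\le C\int_{B_2\setminus B_1}\big(|R|+h-1\big)\,dx
\]
for a.e.\ $t$, and by continuity for $t=0$. There $R=(1-1/h)I$ and $h\le2$. So the left hand side is at least $\frac12\int\phi$, while the right hand side is at most $C\e$. This is false for small $\e$.
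\end{proof}

Thus some condition on $h$ is needed in Theorem \ref{thm-main}. We do not determine the optimal one. Nor do we decide whether the Cauchy problem has a conservative solution for all bounded data.

\section{Notation}

Points of $\R^4$ are written $z=(x_0,\dots,x_3)$ with $x_0=t$, and $e_0,\dots,e_3$ is the standard basis. We write $a^2=a\otimes a$ and $a\odot b=a\otimes b+b\otimes a$ for vectors, and $\Sym$ for the symmetric $4\times4$ matrices. A vector $n\in\R^3$ is identified with the \emph{spatial} covector $n\cdot dx$. With $dS=(dx_2\wedge dx_3,\,dx_3\wedge dx_1,\,dx_1\wedge dx_2)$ we set
\begin{gather*}
F=B\cdot dS+(E\cdot dx)\wedge dt,\qquad G=D\cdot dS-(H\cdot dx)\wedge dt,\qquad \om=F+iG,\\
T=\begin{pmatrix}h&P^T\\P&\Pi\end{pmatrix}=:[h,P,\Pi].
\end{gather*}
A \emph{state} is written $X=(F,G,T)=(\om,T)$ and is measured in the Euclidean norm. We denote by $K$ the set of states which satisfy \eqref{flux} and \eqref{manifold}. The equations \eqref{maxwell}, \eqref{cons} become
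\begin{equation}\label{lin}
d\om=0,\qquad\Div T=0,
\end{equation}
with the divergence taken in $\R^4$. We identify four-forms with multiples of $dx_1\wedge dx_2\wedge dx_3\wedge dt$. Then
\[
F\wedge F=2E\cdot B,\qquad G\wedge G=-2D\cdot H,\qquad F\wedge G=E\cdot D-B\cdot H,
\]
and \eqref{quadric} reads $\om\wedge\bar\om=0$. Both $K$ and \eqref{lin} are invariant under the duality rotations $\om\mapsto e^{i\theta}\om$. Let
\[
\Q=\{(F,G,T):F\wedge F=G\wedge G=0\}.
\]
This is the set of states for which $F$ and $G$ are decomposable. If $\om\wedge\bar\om=0$, then
\begin{equation}\label{phase}
(e^{i\theta}\om,T)\in\Q\quad\text{for every $\theta$ with }\re(e^{2i\theta}\om\wedge\om)=0,
\end{equation}
and such a $\theta$ always exists. Open subsets of $\Q$ and neighbourhoods in $\Q$ refer to the relative topology.

A \emph{perturbation in $\Om$} is a bounded solution of \eqref{lin} in $\R^4$ which vanishes outside $\Om$. Bounded a.e.\ limits of perturbations are perturbations; this applies in particular to uniformly bounded sums of perturbations in disjoint sets. If $\Om$ is bounded, testing with linear functions shows that every perturbation in $\Om$ has integral zero.

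A \emph{partition} of $\Om$ is a countable family of disjoint open subsets, called cells, which cover $\Om$ up to a null set. A form is \emph{piecewise constant} if it is constant on the cells of a partition. A field $(\om,T)$ is \emph{simple with values in $\U$} if on each cell of some partition $\om$ is constant, $T$ is continuous and $(\om,T)\in\U$.

\section{Convex integration for pairs of closed two-forms}\label{sec-ci}

\subsection{Decomposable forms}

For a covector $\xi\ne0$ let
\[
\Lambda_\xi=\{(F,G,T):\xi\wedge F=\xi\wedge G=0,\ T\xi=0\}.
\]
This is a linear space contained in $\Q$.

\begin{definition}
A segment $[X_1,X_2]$ is \emph{admissible} if it lies in $\Q$ and $X_1-X_2\in\Lambda_\xi$ for some $\xi\neq0$. A subset of $\Q$ is \emph{lamination convex} if it contains every admissible segment whose end points it contains. The smallest lamination convex set containing $A$ is denoted by $A^L$.
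\end{definition}

The set $A^L$ is obtained by adding admissible segments successively. So each of its points lies in the hull of a finite subset of $A$.

We parametrize $\Q$ by $\R^{4\times4}\times\Sym$. If $f$ has rows $f_1,\dots,f_4$, regarded as covectors, we put
\[
p(f,T)=(f_1\wedge f_2,\ f_3\wedge f_4,\ T),\qquad
\tilde\Lambda=\{(c\otimes\xi,S):c\in\R^4,\ \xi\ne0,\ S\xi=0\}.
\]
The map $p$ sends segments with direction in $\tilde\Lambda$ affinely onto admissible segments. A \emph{lift} $(f,T)$ of the state $p(f,T)$ is \emph{regular} if each of the pairs $(f_1,f_2)$, $(f_3,f_4)$ is linearly independent or equal to $(0,0)$. Every state in $\Q$ has a regular lift, and $p$ maps neighbourhoods of a regular lift onto neighbourhoods in $\Q$.

For bounded open sets $\U,\V\subset\Q$ we write
\[
\V\to\U
\]
if every simple field with values in $\V$, on any open set $\Om$, becomes a simple field with values in $\U$ after adding a suitable perturbation in $\Om$. This relation is transitive. It is also local: if each point of $\V$ has a neighbourhood $\W\to\U$, then $\V\to\U$. To see this, refine the partition into small cubes and treat each cube separately.

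\begin{lemma}\label{lem-basic}
Let $\U\subset\Q$ be bounded and open. Suppose that a regular lift of $X$ can be obtained from $p^{-1}(\U)$ by successively adding segments with direction in $\tilde\Lambda$. Then $X$ has a neighbourhood $\W\to\U$.
\end{lemma}

\begin{proof}
Call $(f,T)$ a lifted field if $f$ is constant and $T$ is continuous on the cells of a partition. A simple field with values close to $X$ is the image of a lifted field with values close to the given lift. By induction on the number of segments it is enough to prove the following statement. Let $R=\tilde X_1-\tilde X_2=(c\otimes\xi,S)\in\tilde\Lambda$, and let $\mathcal C$ and $\mathcal E$ be the open $\delta$-neighbourhoods of $[\tilde X_1,\tilde X_2]$ and of $\{\tilde X_1,\tilde X_2\}$. Then a lifted field with values in $\mathcal C$ can be replaced by one with values in $\mathcal E$ in such a way that its image under $p$ changes by a perturbation.

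Refine the partition into cubes, on each of which $(f,T)=\tilde X_2+\theta R+w(z)$ with a constant $\theta\in(0,1)$ and $\sup|w|<\delta$. Fix one cube and a vector $v$ with $\xi(v)=1$. For $\phi\in C_c^\infty$ define $u=c\,\partial_v\phi$ and
\[
\Sigma^{ij}=S^{ij}\partial_v^2\phi-v^iS^{jk}\partial_k\partial_v\phi-v^jS^{ik}\partial_k\partial_v\phi+v^iv^jS^{kl}\partial_k\partial_l\phi .
\]
Then $\Sigma$ is symmetric and $\Div\Sigma=0$. Take $\phi=m^{-2}\chi(z)g(m\,\xi\cdot z)$. Here $0\le\chi\le1$ is a cut-off function equal to $1$ on nine tenths of the cube. The function $g$ is smooth and periodic, with $-\theta\le g''\le1-\theta$ and with $g''\in\{-\theta,1-\theta\}$ on nine tenths of a period. Since $S\xi=0$,
\[
(\nabla u,\Sigma)=\chi\,g''(m\,\xi\cdot z)\,R+O(1/m).
\]
For large $m$ the field $(f+\nabla u,T+\Sigma)$ has values in $\mathcal C$, and in $\mathcal E$ on more than half of the cube. This remains true when $u$ is replaced by its piecewise affine interpolant on a fine regular triangulation. The image under $p$ has changed by a perturbation, because $dy_1\wedge dy_2$ is closed for Lipschitz functions $y_1,y_2$.

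We now keep cells with values in $\mathcal E$ which fill half of each cube, and repeat the construction on the rest. Almost every point is affected by finitely many steps, and the statement follows by bounded convergence.
\end{proof}

Not every admissible segment is the image of a segment with direction in $\tilde\Lambda$; this difficulty also occurs in \cite{FLS}. A small preliminary oscillation removes it.

\begin{lemma}\label{lem-open}
If $\U,\V\subset\Q$ are bounded and open and $\V\subset\U^L$, then $\V\to\U$.
\end{lemma}

\begin{proof}
By transitivity, locality and induction it suffices to show the following: if $X=(F,G,T)$ lies on an admissible segment with end points $X_1\neq X_2$ in $\U$, then $X$ has a neighbourhood $\W\to\U$. Write $X_1-X_2=(\xi\wedge a,\xi\wedge b,S)$ with $S\xi=0$. The segment lies in $\Q$, which means that
\[
F\wedge\xi\wedge a=G\wedge\xi\wedge b=0 .
\]
Call $F$ transversal if $\xi\wedge a=0$ or $\xi\wedge F\ne0$, and likewise for $G$. If $F=f_1\wedge f_2$ is transversal, then $\xi\wedge a=\xi\wedge(c_1f_2-c_2f_1)$ for some $c_1,c_2$, and so
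\[
F+s\,\xi\wedge a=(f_1+sc_1\xi)\wedge(f_2+sc_2\xi).
\]
If both forms are transversal, the segment therefore lifts through any regular lift of $X$, and Lemma \ref{lem-basic} applies.

Suppose that $F$ is not transversal. Then it has a regular lift with $f_1=\xi$ (if $F\ne0$) or with $f_1=f_2=0$. Choose $a'\notin\operatorname{span}(\xi,a)$. For small $\eta>0$ the four forms
\[
F'=(f_1\pm\eta a)\wedge(f_2\pm\eta a')
\]
satisfy $F'\wedge\xi\wedge a=0$ and $\xi\wedge F'\ne0$. Treat $G$ in the same way if necessary. We obtain finitely many states $X'$ close to $X$. The translate of $[X_1,X_2]$ by $X'-X$ is admissible and has its end points in $\U$, and the forms of $X'$ are transversal. Hence each $X'$ has a neighbourhood $\W'\to\U$. The lift of $X$ is obtained from lifts of the $X'$ by segments along which a single row varies. So by Lemma \ref{lem-basic} there is a neighbourhood $\W$ of $X$ with $\W\to\bigcup\W'$.
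\end{proof}

\begin{definition}
Open sets $\U_i\subset\Q$, $i\ge1$, form an \emph{in-approximation} of $K$ if they are uniformly bounded, if $\U_i\subset\U_{i+1}^L$, and if the limit of every convergent sequence $X_i\in\U_i$ belongs to $K$.
\end{definition}

\begin{theorem}\label{thm-ci}
Let $\{\U_i\}$ be an in-approximation of $K$ and let $V$ be a simple field on $\Om$ with values in $\U_1$. Then there is a perturbation $W$ in $\Om$ such that $V+W\in K\cap\overline{\bigcup_i\U_i}$ a.e.\ in $\Om$.
\end{theorem}

\begin{proof}
We may assume that $\Om$ is bounded. Put $V_1=V$. Given a simple field $V_i$ with values in $\U_i$, choose a partition $\mathcal P_i$, finer than the previous ones, such that $V_i$ oscillates by less than $1/i$ on each cell. Apply Lemma \ref{lem-open} in each cell to get $V_{i+1}$ with values in $\U_{i+1}$. Then $V_{i+1}-V_i$ has integral zero over each cell of $\mathcal P_i$. Thus the averages of $V_i$ over the cells of $\mathcal P_i$ form a bounded martingale, which converges a.e. Hence $V_i$ converges a.e., and its limit has the required properties.
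\end{proof}

\subsection{Approximation by piecewise constant forms}

The next result reduces the general case to that of simple fields. We identify a form $\om$ with the field $(\om,0)$.

\begin{proposition}\label{prop-pc}
There is a constant $C_0$ with the following property. Let $\om$ be a closed complex two-form on $\Om$ with $|\om|\le L$ and $\om\wedge\bar\om=0$ a.e. Then there is a piecewise constant $\om'$ such that $|\om'|\le C_0L$, $\om'\wedge\bar\om'=0$, and $\om'-\om$ is a perturbation in $\Om$.
\end{proposition}

Mollification destroys the constraint. It can be restored where $\om\wedge\om$ stays away from zero, so we first add a large oscillating form with this property.

We work on two model domains. One is $Z=(-1,1)\times\mathbb T^3$, where $\mathbb T=\R/2\pi\mathbb Z$, with the weight $\sigma=1-t^2$. The other is the unit ball of $\R^4$ with $\sigma=1$. In this subsection $\alpha=O(\e\sigma^m)$ means that $\alpha$ is smooth and
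\[
|\nabla^k\alpha|\le C_k\,\e\,\sigma^{m-k}\quad\text{for all }k\ge0,
\]
with constants independent of $\e$. The first lemma is Moser's argument \cite{moser}.

\begin{lemma}\label{lem-moser}
Let $\om=O(1)$ be closed, with $\om\wedge\bar\om=O(\e)$. Let $J=O(\e\sigma)$ be a real three-form, compactly supported in the case of the ball. Suppose that $|\re(e^{2i\theta}\om\wedge\om)|\ge c>0$ on $\supp J$ for some constant $\theta$. If $\e$ is small, there is a one-form $\beta=O(\e\sigma)$, vanishing outside $\supp J$, such that $\om'=\om+d\beta$ satisfies
\[
\om'\wedge\bar\om'=\om\wedge\bar\om-dJ .
\]
\end{lemma}

\begin{proof}
We may take $\theta=0$. Since $2G\wedge G=\om\wedge\bar\om-\re(\om\wedge\om)$, the forms $\mu_s=G\wedge G-s\,dJ$, $0\le s\le1$, are bounded away from zero on $\supp J$. Define $v_s$ by $\iota_{v_s}\mu_s=J$ on $\supp J$ and $v_s=0$ elsewhere. Then $v_s=O(\e\sigma)$. Its flow $\varphi_s$ therefore exists for $0\le s\le1$, and $\varphi_s^{\pm1}-\mathrm{id}=O(\e\sigma)$, as one sees by rescaling balls of radius comparable to $\sigma$ to unit size. Cartan's formula gives $\frac d{ds}\varphi_s^*\mu_s=0$. Hence $G'=(\varphi_1^{-1})^*G$ satisfies $G'\wedge G'=\mu_1$. Moreover $i(G'-G)=d\beta$ with
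\[
\beta=-i\,(\varphi_1^{-1})^*\int_0^1\varphi_s^*(\iota_{v_s}G)\,ds .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-background}
There is a one-form $\beta_*=O(\sigma)$ on $Z$ such that $\om_*=d\beta_*$ satisfies $\om_*\wedge\bar\om_*=0$ and $|\om_*\wedge\om_*|\ge c>0$.
\end{lemma}

\begin{proof}
Write $s=x_3$ and $d\zeta=dx_1+i\,dx_2$. We look for $\beta_*=a\,d\zeta+b\,d\bar\zeta$ with complex functions $a,b=O(\sigma)$ of $(t,s)$. The two requirements then take the form
\begin{equation}\label{ab}
\im(\bar a_ta_s)=\im(\bar b_tb_s),\qquad|a_sb_t-a_tb_s|\ge c'>0 .
\end{equation}

We first construct a family of closed curves along which the frequency doubles. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Put
\[
\psi(\tau,s)=2\pi\big((1-\chi(\tau))\cos s+\chi(\tau)\cos2s\big),\qquad\nu=(\cos\psi,\sin\psi).
\]
Since $\psi(\tau,0)=2\pi$ and $\psi(\tau,2\pi/3)=-\pi$, the map $\nu(\tau,\cdot)$ covers the unit circle. So $y\mapsto\int_0^{2\pi}e^{y\cdot\nu}\,ds$ is coercive on $\R^2$ and has positive definite Hessian. Its minimizer $y(\tau)$ is smooth in $\tau$, and $y(0)=y(1)$. The function $g=e^{y(\tau)\cdot\nu+i\psi}$ is nowhere zero, is even in $s$ and has mean zero in $s$. It is independent of $\tau$ near $0$ and near $1$, and $g(1,s)=g(0,2s)$.

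For $1-|t|=2^{-k}(1-\tau/2)$, with $k=0,1,\dots$ and $\tau\in[0,1]$, define
\[
a(t,s)=\int_0^sg(\tau,2^ks')\,ds',\qquad q(t,s)=\int_0^s\im(\bar a_ta_s)\,ds' .
\]
The function $a$ is smooth, odd in $s$, and has period $2^{1-k}\pi$ in $s$. Hence the integrand of $q$ is odd and periodic, and $q$ has the same period. By scaling, $a=O(\sigma)$ and $q=O(\sigma)$. Also $|a_s|\ge\min|g|>0$. For a large constant $A$ put
\[
b=re^{i\vartheta(t)},\qquad\vartheta'=A/\sigma,\qquad r=(\sigma^2-2\sigma q/A)^{1/2}.
\]
Then $b=O(\sigma)$ and $\im(\bar b_tb_s)=-\vartheta'rr_s=q_s$. Finally $|b_t|\ge A/2$ and $|b_s|\le C/A$, so \eqref{ab} holds if $A$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pc}]
Step 1. We make $\om$ smooth, with $\om\wedge\om\ne0$, on the cells of a partition.

The torus $\mathbb T^3$ embeds in $\R^4$ as a hypersurface, so $\bar Z$ embeds smoothly in $\R^4$. By the Vitali covering theorem $\Om$ has a partition into translated and dilated copies of the image of $Z$. The conditions $d\om=0$ and $\om\wedge\bar\om=0$ are invariant under pull-back and multiplication by constants. We may thus assume that $\om$ is given on $Z$ with $|\om|\le1$. All constants in this step are independent of $\om$.

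For $|y|\le\frac14$ the map $\phi_y(z)=z+\sigma(z)y$ is a diffeomorphism of $Z$. Let $\rho$ be a mollifier supported in $\{|y|\le\frac14\}$, and let $w_{s,y}=(\sigma\circ\phi_{sy}^{-1})\,y$ be the vector field which generates $s\mapsto\phi_{sy}$. Consider the regularizing and homotopy operators
\[
\mathcal S\gamma=\int\phi_y^*\gamma\;\rho(y)\,dy,\qquad
\mathcal I\gamma=\int\!\!\int_0^1\phi_{sy}^*(\iota_{w_{s,y}}\gamma)\,ds\;\rho(y)\,dy .
\]
For bounded forms with bounded differential we have $d\mathcal S=\mathcal Sd$ and $\mathcal S\gamma-\gamma=d\mathcal I\gamma+\mathcal Id\gamma$. If $|\gamma|\le\sigma^m$, then $|\mathcal I\gamma|\le C\sigma^{m+1}$, and the substitution $z'=\phi_y(z)$ shows that $\mathcal S\gamma=O(\sigma^m)$. If $\gamma=O(1)$, then $\mathcal I\gamma=O(\sigma)$.

Let $\om_1=\mathcal S\om=\om+d\alpha$, where $\alpha=\mathcal I\om$. Since $\om\wedge\bar\om=0$,
\[
\mu:=\om_1\wedge\bar\om_1=dJ_0,\qquad J_0=\re\big(\alpha\wedge(\bar\om+\bar\om_1)\big),\qquad|J_0|\le C\sigma .
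\]
The form $J_0$ need not be smooth. However $\mu=O(1)$, and $\mu=\mathcal S\mu-d\mathcal I\mu=dJ_1$ with $J_1=\mathcal SJ_0-\mathcal I\mu=O(\sigma)$. For $\om_2=\om_*+\e\om_1$ we obtain
\[
\om_2\wedge\bar\om_2=dJ,\qquad J=2\e\re(\beta_*\wedge\bar\om_1)+\e^2J_1=O(\e\sigma).
\]
Let $\chi=O(1)$ be a smooth function of the argument of $q_*=\om_*\wedge\om_*$ such that $|\re q_*|\ge\frac12|q_*|$ on $\supp\chi$ and $|\im q_*|\ge\frac12|q_*|$ on $\supp(1-\chi)$. Apply Lemma \ref{lem-moser} to $\chi J$ with $\theta=0$, and then to $(1-\chi)J$ with $\theta=\pi/4$. For a small absolute constant $\e$ this gives $\om_3=\om_2+d\beta$ with $\beta=O(\e\sigma)$, $\om_3\wedge\bar\om_3=0$ and $\om_3\wedge\om_3\ne0$.

The form $\om_3/\e$ is bounded by an absolute constant, and $\om_3/\e-\om=d\gamma$ with $|\gamma|\le C\sigma$. Cutting off $\gamma$ near $t=\pm1$, we see that $d\gamma$ is a bounded a.e.\ limit of closed forms with compact support in $Z$. It therefore defines a perturbation.

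Step 2. We may now assume that $\om$ is smooth, with $\om\wedge\bar\om=0$ and $\om\wedge\om\ne0$.

Fix $z_0$ and let $\om_0=\om(z_0)$. On the unit ball the form $\om_r(z)=\om(z_0+rz)$ can be written as $\om_0+d\alpha$ with $\alpha=O(r)$. Let $\chi$ be a cut-off function equal to $1$ on $\{|z|\le\frac12\}$, and put $\tilde\om=\om_r-d(\chi\alpha)$. Then
\[
\tilde\om\wedge\bar{\tilde\om}=dJ_0,\qquad J_0=-\re\big(\chi\alpha\wedge(\bar\om_r+\bar{\tilde\om})\big)=O(r).
\]
On $\{|z|<\frac12\}$ we have $\tilde\om=\om_0$. So $J_0$ is closed there, and $J_0=d\gamma$ with $\gamma=O(r)$. Let $\chi'$ be a cut-off function supported in this ball and equal to $1$ on $\{|z|\le\frac14\}$. Apply Lemma \ref{lem-moser} to $\tilde\om$ and $J=J_0-d(\chi'\gamma)$. For small $r$ we obtain a smooth closed form which satisfies the constraint, equals $\om_0$ for $|z|<\frac14$, equals $\om_r$ near $|z|=1$, and differs from $\om_r$ by $O(r)$. In particular its square is still nowhere zero.

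By the Vitali covering theorem we can thus make $\om$ piecewise constant on the fraction $4^{-4}$ of each cell of a partition into balls, by a perturbation of arbitrarily small supremum. We repeat this in the remaining annuli, with a perturbation smaller than $2^{-k}L$ in the $k$th round. The limit is the required form.
\end{proof}

\section{Application to the Born-Infeld equations}\label{sec-BI}

Let $N=(0,0,e_0^2)$; adding $\lambda N$ to a state raises $h$ by $\lambda$ and changes nothing else. We let $\rho\in O(3)$ act on states by
\[
(F,G,T)\mapsto(\rho^*F,\ \det\rho\;\rho^*G,\ \rho^{-1}T\rho),
\]
where $\rho$ is extended to $\R^4$ by $\rho e_0=e_0$. Let $\Gamma$ be the compact group generated by these maps and by $\om\mapsto i\om$. It preserves $K$, $\Q$, $N$ and the class of admissible segments.

Everything will be built from one family of stationary contact discontinuities. For $\beta\in\{0,2\}$ and $\kappa=\sqrt{1+\beta^2}$ let
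\[
u=\kappa e_0-\beta e_2,\quad w=\kappa e_2-\beta e_0,\qquad\theta_0=\kappa\,dt+\beta\,dx_2,\quad\theta_2=\kappa\,dx_2+\beta\,dt .
\]
The bases $(u,e_1,w,e_3)$ and $(\theta_0,dx_1,\theta_2,dx_3)$ are dual. Define the state $Y_\beta(r,s)$ by
\begin{equation}\label{Y}
\begin{gathered}
F=dx_1\wedge(\theta_0-s\,dx_3),\qquad G=\theta_2\wedge(r\,dx_3-\theta_0),\\
T=(r+s)u^2-r\,e_1^2-s\,w^2+u\odot e_3 .
\end{gathered}
\end{equation}
In components this reads
\begin{gather*}
D=\kappa re_1,\quad B=se_2+\beta e_3,\quad E=\kappa e_1,\quad H=e_2+\beta re_3,\\
h=\kappa^2r+s,\quad P=\kappa e_3-\kappa\beta re_2,\quad\Pi=-re_1^2+(\beta^2r-s)e_2^2-\beta\,e_2\odot e_3 .
\end{gather*}
Substitution in \eqref{flux} and \eqref{manifold} shows that
\[
Y_\beta(r,s)\in K\quad\text{if }r,s>0\text{ and }rs=1 .
\]
The map $Y_\beta$ is affine, $F\wedge G=r-s$, and all segments in the affine space $Y_\beta(\R^2)+\R N$ are admissible, with $\xi=dx_3$.

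\subsection{The lamination convex hull}

We set
\begin{gather*}
\Sigma=\{\gamma Y_\beta(r,s):\gamma\in\Gamma,\ \beta\in\{0,2\},\ r,s>0,\ rs>1\},\qquad\Lc=\Sigma^L,\\
\Lc_\infty=\{X\in\Q:X+\lambda N\in\Lc\text{ for all sufficiently large }\lambda\}.
\end{gather*}
The set $\Lc_\infty$ is lamination convex, and it is invariant under $\Gamma$ and under addition of multiples of $N$.

\begin{proposition}\label{prop-hull}
$\Lc_\infty=\Q$.
\end{proposition}

\begin{proof}
Call $\om$ \emph{free} if $(\om,T)\in\Lc_\infty$ for all $T$. If $\om_1,\om_2$ are free and the segment between $(\om_1,0)$ and $(\om_2,0)$ is admissible, then all forms on it are free.

Step 1. \emph{$\Lambda_n\subset\Lc_\infty$ for every spatial covector $n\neq0$.}

By symmetry take $n=dx_3$. Let $m>\sqrt{1+\delta^2}$, $r=m+\delta$ and $s=m-\delta$. Consider $Y_\beta(r,s)$ and the image of $Y_\beta(s,r)$ under $\om\mapsto-\om$. Both belong to $\Sigma$. With $\xi=\theta_0-m\,dx_3$ their difference is
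\[
\big(2\,dx_1\wedge\xi,\ -2\,\theta_2\wedge\xi,\ 2\delta(w^2-e_1^2)\big)\in\Lambda_\xi ,
\]
and the segment between them lies in $\Q$. So $\Lc$ contains the midpoint
\[
\big(\delta\,dx_1\wedge dx_3,\ \delta\,\theta_2\wedge dx_3,\ m\Theta_\beta+u\odot e_3\big),\qquad\Theta_\beta:=2u^2-e_1^2-w^2 .
\]
The reflection $x_3\mapsto-x_3$ changes the signs of the first component and of $u\odot e_3$. The segment from this state to its reflection is admissible, with $\xi=dx_1$. Hence
\[
(0,\ \delta\,\theta_2\wedge dx_3,\ m\Theta_\beta)\in\Lc .
\]

Let $\mathcal Z\subset\Lambda_{dx_3}$ consist of the states $(0,\pm\frac12\theta_2\wedge dx_3,\Theta_\beta)$, $\beta\in\{0,2\}$, and their images under rotations about $e_3$ and powers of $\om\mapsto i\om$. We have shown that $m\mathcal Z\subset\Lc$ for $m\ge2$. Now
\[
\Theta_0=2e_0^2-e_1^2-e_2^2,\qquad\Theta_2=6e_0^2-2\sqrt5\,e_0\odot e_2-e_1^2+3e_2^2 .
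\]
From this one reads off that $\mathcal Z$ spans $\Lambda_{dx_3}$. The averages of $\Theta_0$ and $\Theta_2$ over the rotations are $\diag(2,-1,-1,0)$ and $\diag(6,1,1,0)$. Thus $4N$ is the barycentre of a probability measure whose support is all of $\mathcal Z$. It follows that $N$ is an interior point, in $\Lambda_{dx_3}$, of the convex cone generated by $\mathcal Z$. For $X\in\Lambda_{dx_3}$ and large $\lambda$, the state $X+\lambda N$ is therefore a convex combination of points of $m\mathcal Z$ for some $m\ge2$. All segments in $\Lambda_{dx_3}$ are admissible, so $X+\lambda N\in\Lc$.

Step 2. \emph{Let $\pi$ be a plane of spatial covectors and let $T_1\in\Sym$. Suppose that $(\om,T_1+S)\in\Lc_\infty$ whenever $Sn=0$ for some $n\in\pi\setminus\{0\}$. Then $\om$ is free.}

Let $\mathcal C_P$ be the set of $\Pi$ with $(\om,T_1+[0,P,\Pi])\in\Lc_\infty$. It is convex (take $\xi=dt$). Every vector in $\R^3$ is orthogonal to some $n\in\pi\setminus\{0\}$. Hence $\mathcal C_0$ contains all real multiples of all $a\otimes a$, and so it contains every $\Pi$. For the same reason $0\in\mathcal C_P$ for all $P$. Now let $P$ be arbitrary and $\det\Pi\ne0$. There is a $\mu$ for which $[\mu,2P,0]-[0,0,2\Pi]$ is singular. Passing to the midpoint we get $\Pi\in\mathcal C_P$. By convexity $\mathcal C_P$ contains every $\Pi$.

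Step 3. \emph{If only one of $D,B,E,H$ is different from zero, then $\om$ is free.}

Using $\om\mapsto i\om$ we need only consider $D$ and $H$. For $D$ the claim follows from Steps 1 and 2, with $\pi\perp D$ and $T_1=0$.

Let $\om_H$ be the form whose only non-zero component is $H$. For fixed $P$ the set of pairs $(H,\Pi)$ with $(\om_H,[0,P,\Pi])\in\Lc_\infty$ is convex (again $\xi=dt$). By Step 1 it contains the subspace $\{H\in\R n,\ \Pi n=0\}$ for every $n\perp P$, $n\neq0$. It therefore contains the sum of these subspaces. This shows that
\begin{equation}\label{HP}
(\om_H,[h,P,\Pi])\in\Lc_\infty\quad\text{whenever }H\cdot P=0 .
\end{equation}
Now let $H\ne0$ and $T=[h,P,\Pi]$ be arbitrary. Choose $a$ not parallel to $H$, and $b$ with $a\cdot b=-H\cdot P$ and $H\cdot b=-a\cdot P$. Then $(H\pm a)\cdot(P\pm b)=0$. Let $S=[-a\cdot b,\,b,\,\Pi']$, where $\Pi'$ is symmetric and $\Pi'a=-b$. Then $(\om_a,S)\in\Lambda_\xi$ for $\xi=dt+a\cdot dx$. By \eqref{HP} the two states $(\om_{H\pm a},T\pm S)$ lie in $\Lc_\infty$, and so does their midpoint.

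Step 4. \emph{If $F\wedge F=G\wedge G=F\wedge G=0$, then $\om$ is free.}

Since $E\cdot B=0$, the form $F$ is the midpoint of an admissible segment whose end points have components $(2E,0)$ and $(0,2B)$. So $(F,0)$ is free by Step 3, and in the same way $(0,G)$ is free. Two decomposable forms with $F\wedge G=0$ have a common factor $\xi$. Hence $(F,G)$ is the midpoint of the admissible segment from $(2F,0)$ to $(0,2G)$.

Step 5. \emph{There are free forms with any prescribed value of $F\wedge G$.}

Let $\om(r,s)$ be the form of $Y_0(r,s)$, and let $r>s>1$. The state $Y_0(2r-s,s)$ belongs to $\Sigma$; call its last component $T_1$. The form $\om(s,s)$ is free by Step 4. It differs from $\om(2r-s,s)$ only in the component $D_1$. Suppose that $Sn=0$ for some spatial covector $n\perp e_1$, $n\ne0$. For large $\lambda$ the state $(\om(s,s),T_1+2S+2\lambda e_0^2)$ lies in $\Lc$, and it is joined to $Y_0(2r-s,s)$ by an admissible segment with $\xi=n$. Taking midpoints we get $(\om(r,s),T_1+S)\in\Lc_\infty$. By Step 2 the form $\om(r,s)$ is free. It has $F\wedge G=r-s$, and the sign can be reversed by $\om\mapsto i\om$.

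Step 6. \emph{Conclusion.}

Call $f\in\R^{4\times4}$ free if $(f_1\wedge f_2,f_3\wedge f_4)$ is free. Note that $F\wedge G$ equals $\det f$ up to a fixed sign. Suppose that $f$ is free, that $\det f\ne0$, and that $f'$ differs from $f$ in one row, with $\det f'/\det f\in(0,1)$. Then $f'$ lies between $f$ and a singular matrix which differs from $f$ in the same row. By Step 4, $f'$ is free.

A matrix $A$ with $0<\det A<1$ can be written as $(cE_1)\cdots(cE_k)$, where $0<c<1$ and each $E_j$ adds a multiple of one row to another. Each $cE_j$ is a product of four operations of determinant $c$ which change a single row. Hence $Af$ is free whenever $f$ is. By Step 5 every invertible matrix is of this form, and the singular ones are free by Step 4.
\end{proof}

\subsection{Construction of an in-approximation}

The states of $K$ which generate a given part of the hull may be much larger than that part. To obtain bounded solutions we must approach them from inside the hull without using still larger states. This is possible because each of them is joined by an admissible segment to one fixed bounded open set.

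The set $\{X\in\Q:|X|<L\}$ lies in the image under $p$ of a cube in $\R^{4\times4}\times\Sym$ whose edges have directions in $\tilde\Lambda$. It is therefore contained in $C^L$, where $C$ is the finite set of images of the corners. By Proposition \ref{prop-hull} we can fix $\lambda_0(L)>0$ such that $C+\lambda N\subset\Lc$ for all $\lambda\ge\lambda_0(L)-1$. Define the open sets
\[
\Bc(L,\lambda_1)=\{X+\lambda N:X\in\Q,\ |X|<L,\ \lambda_0(L)<\lambda<\lambda_1\}.
\]
The finite set $(C+(\lambda_0(L)-1)N)\cup(C+\lambda_1N)$ lies in the hull of a finite set $A\subset\Sigma$. Consequently
\begin{equation}\label{finite}
\Bc(L,\lambda_1)\subset(A+\mu N)^L\qquad\text{for all }0\le\mu\le1 .
\end{equation}

\begin{proposition}\label{prop-inapp}
For all $L>0$ and $\lambda_1>\lambda_0(L)$ there is an in-approximation $\{\U_i\}$ of $K$ with $\Bc(L,\lambda_1)\subset\U_1$.
\end{proposition}

\begin{proof}
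Step 1. Fix $L_*>\max_\beta|Y_\beta(2,2)|$ and $\lambda_*>\lambda_0(L_*)$, and put
\[
\U_1=\Bc(L,\lambda_1)\cup\Bc(L_*,\lambda_*+1).
\]
Choose a finite set $A\subset\Sigma$ such that \eqref{finite} holds with $\U_1$ on the left.

For each element $\gamma Y_\beta(r,s)$ of $A$ choose finitely many points $(r_j,s_j)$, with $r_j,s_j>0$, $r_js_j=1$ and $r_j,s_j\ne2$, whose convex hull contains $(r,s)$ in its interior. To each of them we associate
\[
X=\gamma Y_\beta(r_j,s_j)\in K,\qquad X^*=\gamma Y_\beta(2,2)+\lambda_*N\in\U_1,\qquad X_\tau=(1-\tau)X+\tau X^*.
\]
Let $A_\tau$ be the finite set of all these $X_\tau$. For small $\tau>0$ there are convex weights $c_j$ with $(r,s)=(1-\tau)\sum c_j(r_j,s_j)+\tau(2,2)$. So $\gamma Y_\beta(r,s)+\tau\lambda_*N$ is a convex combination of the corresponding $X_\tau$, inside an affine space in which all segments are admissible. Together with \eqref{finite} this gives
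\begin{equation}\label{back}
\U_1\subset A_\tau^L\qquad\text{for all small }\tau>0 .
\end{equation}

We claim that there is $\tau_0>0$ such that
\begin{equation}\label{nbhd}
A_{\tau'}^L\text{ contains a neighbourhood of }A_\tau\qquad\text{if }0<\tau'<\tau\le\tau_0 .
\end{equation}
Granting this, put $\tau_i=\tau_0/i$. For $i\ge2$ let $\U_i$ be an open neighbourhood of $A_{\tau_i}$ which is contained in $A_{\tau_{i+1}}^L$ and lies within distance $1/i$ of $A_{\tau_i}$. By \eqref{back}, the $\U_i$ form an in-approximation.

It remains to prove \eqref{nbhd} near one point $X_\tau$. By symmetry we may assume that $X=Y_\beta(r,s)$ with $rs=1$.

Step 2. Lift $X$ and $X^*$ to $\tilde X$ and $\tilde X^*$ by means of the factors in \eqref{Y}. Then
\[
R:=\tilde X^*-\tilde X=(c\otimes dx_3,S),\qquad S\,dx_3=0 .
\]
With $r'=2-r$ and $s'=2-s$ we have
\[
S^{00}=\kappa^2r'+s'+\lambda_*,\qquad S^{11}=-r',\qquad S^{22}=\beta^2r'-s' .
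\]
The numbers $r',s'$ are non-zero and not both negative. If both are positive, then $S^{00}>0>S^{11}$. Otherwise $S^{11}S^{22}<0$. In either case $S$ is indefinite.

We show that, for every $\delta>0$, $R$ is an interior point of the convex hull of $\tilde\Lambda\cap B_\delta(R)$. If not, there is a linear functional $\ell\ne0$ with $\ell\ge\ell(R)$ on this set. The linear space
\[
\tilde\Lambda_0=\{(c'\otimes dx_3,S'):S'dx_3=0\}\subset\tilde\Lambda
\]
contains $R$. So $\ell$ vanishes on $\tilde\Lambda_0$, and all points of $\tilde\Lambda_0$ near $R$ are local minimizers of $\ell$ on $\tilde\Lambda$. The cone $\tilde\Lambda$ is invariant under $(f,S')\mapsto(fM^{-1},MS'M^T)$ for $M\in GL(4)$. Differentiating at $M=I$ we find
\[
\ell(-fM',\,M'S'+S'M'^T)=0\qquad\text{for all }M'\in\R^{4\times4}.
\]
This holds for $(f,S')\in\tilde\Lambda_0$ near $R$, hence by linearity on all of $\tilde\Lambda_0$. These vectors span the hyperplane on which the $33$ entry of the symmetric matrix vanishes. Thus $\ell$ is a multiple of that entry. But if the last row of $M$ is $dx_3+\eta$, then $(MSM^T)^{33}=S(\eta,\eta)$, which takes both signs for arbitrarily small $\eta$. Hence $\ell=0$, a contradiction.

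Step 3. Choose $\delta$ with $p(B_{2\delta}(\tilde X^*))\subset\U_1$. By Step 2 there are $R_1,\dots,R_k\in\tilde\Lambda\cap B_\delta(R)$ whose convex hull contains $R$ in its interior. Let $\tau_0$ be so small that $\tau_0(|R|+\delta)<\delta$ and that \eqref{back} holds for $\tau\le\tau_0$. Every point close to $\tilde X+\tau R$ has the form $\tilde Y_k$, where
\[
\tilde Y_j=\tilde X+\tau'R+(\tau-\tau')\sum_{i\le j}c_iR_i,\qquad c_i\ge0,\quad\sum_{i\le k}c_i=1 .
\]
We have $p(\tilde Y_0)=X_{\tau'}$. The point $\tilde Y_j$ lies on the segment from $\tilde Y_{j-1}$ to $\tilde Y_{j-1}+R_j$. The latter point belongs to $B_{2\delta}(\tilde X^*)$, so by \eqref{back} its image lies in $A_{\tau'}^L$. By induction $p(\tilde Y_k)\in A_{\tau'}^L$. Since $\tilde X+\tau R$ is a regular lift of $X_\tau$, this proves \eqref{nbhd}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-main}]
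Write $V=(\om,T)$. Partition $\Om$ into cubes of diameter less than $1/j$, and apply Proposition \ref{prop-pc} to $\om$ in each cube. We obtain a piecewise constant $\om'$ with $\om'\wedge\bar\om'=0$ and $|(\om',T)-hN|<C_1L$, where $C_1$ is an absolute constant.

Put $\lambda(L)=\lambda_0(C_1L)+1$ and $\lambda_1=\sup h+1$. On each cell where $\om'$ is constant, choose $\theta$ according to \eqref{phase}. There $(e^{i\theta}\om',T)$ is a simple field with values in $\Bc(C_1L,\lambda_1)$. By Proposition \ref{prop-inapp} and Theorem \ref{thm-ci} we can add a perturbation in that cell so that the values lie in $K$ a.e., with a bound which depends only on $L$ and $\lambda_1$. Then we undo the duality rotation.

The resulting field $V_j$ has values in $K$, and $V_j-V$ is a perturbation in $\Om$. So $V_j$ is a conservative solution. The differences $V_j-V$ are uniformly bounded and have integral zero over each cube of diameter less than $1/j$ in the partition. Hence they converge weak* to zero.
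\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closure}]
If closed two-forms $F_j$ converge weak* to $F$ in $L^\infty$, then $F_j\wedge F_j\weakst F\wedge F$ by compensated compactness \cite{tartar}. The same holds for $G_j$. So \eqref{maxwell} and \eqref{quadric} are necessary. For sufficiency apply Theorem \ref{thm-main} with $P=0$, $\Pi=0$ and a large constant $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cauchy}]
We use the following remark. If the field $V$ in Theorem \ref{thm-main} does not take its values in $K$, then infinitely many of the $V_j$ are distinct, since otherwise $V$ would be one of them.

Let $\bar V$ be the stationary field on $\R^4$ with $(D,B)=(D_0,B_0)$, with $E=H=P=0$ and $\Pi=0$, and with a large constant $h$. It satisfies the hypotheses of Theorem \ref{thm-main}. It has no values in $K$, because $\Pi\ne0$ on $K$.

(a) Apply the theorem to $\bar V$ in $(0,\infty)\times\Om_0$, where $\Om_0=\R^3$ is allowed. Extend the components $(D,B,E,H)$ of $V_j$ by $(D_0,B_0,0,0)$. The extension solves \eqref{maxwell} in $\R^4$, so it has the given initial values. For $x\notin\Om_0$ it vanishes, and the zero field satisfies the Born-Infeld constitutive law.

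(b) Apply the theorem to $\bar V$ in $\{t<1\}$ and in $\{t>1\}$, and call the solutions $V_j^-$ and $V_k^+$. For all $j$ and $k$ the two fit together to a conservative solution on $\R^4$, because they differ from $\bar V$ by perturbations. For almost every $t_0\in(0,1)$ the weak* continuous representative of $(D,B,P,h)$ of every $V_j^-$ takes values in $\Mc$ at time $t_0$. Fix such a $t_0$ as the initial time. For each $j$ we get infinitely many conservative solutions of the same Cauchy problem by varying $k$. By \eqref{maxwell} the pairs $(D,B)$ are equicontinuous in $t$ for the weak* topology. So their values at $t_0$ converge weak* to $(D_0,B_0)$ as $j\to\infty$.

(c) Let $\chi$ be the characteristic function of $\Om_0$. The field $V+\lambda\chi(x)N$ solves \eqref{lin}. For large $\lambda$, independent of $\Om_0$, it satisfies the hypotheses of Theorem \ref{thm-main} in $(0,t_1)\times\Om_0$ and in $(t_1,t_2)\times\Om_0$, and it has no values in $K$ there. Fix one of the resulting solutions in the first cylinder, let the one in the second cylinder vary, and keep $V$ elsewhere.
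\end{proof}

\end{document}
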